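\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dimG}{\dim_{\scriptscriptstyle\Gamma}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A Short Proof of the Holomorphic Morse\\
Inequalities on Covering Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the holomorphic Morse
inequalities of Todor and Chiose for Galois coverings of compact complex
manifolds. The value at a point of a form of low energy is compared with
its average against an explicit Gaussian. The error is a small multiple of
the quantity to be bounded, and can be absorbed. This replaces
localization, rescaling and all elliptic estimates uniform in the power of
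the line bundle. Demailly's inequalities are reproved along the way, and
the remainder $o(k^n)$ improves to $O(k^{n-1/14})$.
\end{abstract}

\section{Introduction}

The simplest instance of the problem is the unit disc, viewed as a covering
of a compact Riemann surface $X$. If $E\to X$ is a positive line bundle,
the $L^2$ holomorphic sections of the pull-back of $E^k$ form, for large
$k$, a space of infinite dimension. Its dimension per fundamental domain,
in the sense of Atiyah \cite{At}, is finite and grows like $k\deg E$.
Todor and Chiose \cite{TC} found the corresponding estimates for arbitrary
curvature and forms of any degree (see also \cite{TCM}), extending
Demailly's inequalities \cite{De1} to coverings. Our purpose is to give a
simpler proof of their theorem.

Let a discrete group $\Gamma$ act holomorphically, freely and properly
discontinuously on a complex manifold $M$ of dimension $n$, with compact
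quotient $X$. Fix a hermitian metric $\omega$ on $X$ and hermitian
holomorphic bundles $E$, $F$ on $X$, of ranks $1$ and $r$. We lift $\omega$
to $M$, put $dV=\omega^n/n!$, and write $\widetilde E$, $\widetilde F$ for
the lifted bundles. On $(0,\bullet)$-forms with values in
$\widetilde E^k\otimes\widetilde F$, let $\delta$ be the formal adjoint of
$\bar\partial$ and set
$$
D=\bar\partial+\delta,\qquad
\Delta=D^2=\bar\partial\delta+\delta\bar\partial .
$$
The $L^2$ forms of type $(0,q)$ annihilated by $\Delta$ make up the space
$\cH^q_{(2)}(M,\widetilde E^k\otimes\widetilde F)$.

A $\Gamma$--module will mean a closed $\Gamma$--invariant space $G$ of
$L^2$ forms. If $(\varphi_m)$ is an orthonormal basis of $G$ and $U$ is a
fundamental domain, then
\begin{equation}\label{dim}
\dimG G=\int_U\sum_m|\varphi_m|^2\,dV .
\end{equation}
Finally, $c(E)$ is the Chern curvature of $E$, $X(q)$ is the set where
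$ic(E)$ is non-degenerate with exactly $q$ negative eigenvalues, and
$X(\le q)=\bigcup_{j\le q}X(j)$. The following is Theorem 1.1 of
\cite{TC}, where the remainders are $o(k^n)$.

\begin{theorem}\label{main}
Put $h^q=\dimG\cH^q_{(2)}(M,\widetilde E^k\otimes\widetilde F)$. For
$0\le q\le n$ and $k\to\infty$ we have:

\noindent
i) the weak Morse inequalities
$$
h^q\le r\frac{k^n}{n!}\int_{X(q)}(-1)^q
\Bigl(\frac{i}{2\pi}c(E)\Bigr)^n+O(k^{n-1/14});
$$
ii) the strong Morse inequalities
$$
\sum_{j=0}^q(-1)^{q-j}h^j\le r\frac{k^n}{n!}\int_{X(\le q)}(-1)^q
\Bigl(\frac{i}{2\pi}c(E)\Bigr)^n+O(k^{n-1/14});
$$
iii) the asymptotic Riemann--Roch formula
$$
\sum_{j=0}^n(-1)^jh^j=r\frac{k^n}{n!}\int_X
\Bigl(\frac{i}{2\pi}c(E)\Bigr)^n+O(k^{n-1/14}).
$$
\end{theorem}

\noindent
From i) with $q=0$ and ii) with $q=1$ one recovers, as in \cite{TC}:

\begin{corollary}
If $\int_{X(\le1)}(ic(E))^n>0$, then for large $k$ the $\Gamma$--dimension
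of the space of $L^2$ holomorphic sections of
$\widetilde E^k\otimes\widetilde F$ lies between two positive multiples of
$k^n$.
\end{corollary}

Three methods are available for such inequalities. The proof in \cite{TC}
combines Shubin's localization technique \cite{Sh} with Demailly's Weyl law
for magnetic Dirichlet problems, which is the hard part of \cite{De1}. The
heat equation method \cite{Bi,De2,Bo} first determines the asymptotics of
the heat kernel of $\Delta/k$. Ma and Marinescu \cite[\S1.6, \S3.6]{MM}
apply it to coverings, using finite propagation speed, the Lichnerowicz
formula and uniform estimates for rescaled operators; see \cite{LMMW} for a
recent development. The most elementary method, and the closest to ours, is
Berman's \cite{Be}. He rescales forms of low energy, extracts limits by
uniform G\aa rding inequalities and Rellich's theorem, determines the
harmonic forms of the model on $\mathbb C^n$, and constructs test forms for
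the lower bound. His results were applied to the weak inequalities on
coverings in \cite{LSW}, and to strong inequalities on other non-compact
manifolds in \cite{LSW2}. Finer pointwise information is obtained
microlocally in \cite{HM}.

The proof below has a single local ingredient, a Gaussian $s_t$ which
nearly solves the heat equation. For $u$ of low energy, we integrate the
derivative of $\langle u,s_t\rangle$ in $t$. If $\beta$ is the best
constant in $\sup|u|\le\beta\|u\|$ for such forms, this shows that
$\langle u,s_t\rangle$ reproduces a component of $u(x)$ up to
$o(1)\beta\|u\|$. The same inequality then bounds $\beta$, and gives the
density of these forms from above and from below at once. No rescaling,
compactness argument, Bochner formula or spectral analysis of a model is
needed, and the heat kernel of $\Delta$ never appears. Points where the
curvature degenerates are treated like all the others.

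Several ideas are borrowed. The passage to the complex of low energy forms
is due to Witten \cite{Wi}, Demailly \cite{De1} and, on coverings, Shubin
\cite{Sh}. Computing its density pointwise, through extremal values and
test forms, follows Berman. The Gaussian is Mehler's kernel, as in
\cite{Bi,De2,Bo}, and integrating along an approximate solution is
Duhamel's classical device. Times exceeding $1/k$ by a power of $k$ already
occur in Bouche's work \cite{Bo}. What we believe to be new is the argument
of Proposition~\ref{density}. We have not tried to optimize the exponent
$1/14$.

Besides Hilbert space theory we use two standard facts, each for one value
of $k$ at a time.
\begin{itemize}
\item[(A)] Since the lifted metric is complete, $D$ and $\Delta$ are
essentially self-adjoint on smooth forms with compact support
\cite{AV,Ch}. We denote their closures by the same letters; then still
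$\Delta=D^2$.
\item[(B)] (Interior elliptic regularity.) If $\Delta^mu\in L^2$ for all
$m\ge0$, then $u$ is smooth, and
$\sup_K|u|\le C_{K,k}(\|u\|+\|\Delta^nu\|)$ for every compact $K$. Nothing
is required of the constant $C_{K,k}$.
\end{itemize}

\section{$\Gamma$--dimension and Gaussian Estimates}

We write $(\cdot,\cdot)$ for the pointwise scalar product,
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm,
and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $L^1$ and supremum norms.
From now on, the constants $C$ and those implied by $O(\cdot)$ do not
depend on $k$, on the point $x\in M$ or on the time $t$.

If $P_G$ is the orthogonal projection onto $G$, then \eqref{dim} is the
squared Hilbert--Schmidt norm $\|1_UP_G\|^2_{\HS}$. So $\dimG$ is
independent of the basis and additive on orthogonal sums. We need one more
of its properties \cite{At}, and include the proof.

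\begin{lemma}\label{iso}
Let $A:G\to G'$ be a bounded map of $\Gamma$--modules which commutes with
$\Gamma$, is injective and has dense range. Then $\dimG G=\dimG G'$.
\end{lemma}

\begin{proof}
The polar decomposition of $A$ gives a unitary map $W:G\to G'$ commuting
with $\Gamma$. Extend it by zero on $G^\perp$. Then
$\dimG G'=\|1_UW\|_{\HS}^2$ and
$\dimG G=\|1_UW^*\|_{\HS}^2=\|W1_U\|^2_{\HS}$. By equivariance,
$$
\|W1_U\|^2_{\HS}=\sum_{\gamma\in\Gamma}\|1_{\gamma U}W1_U\|^2_{\HS}
=\sum_{\gamma\in\Gamma}\|1_UW1_{\gamma^{-1}U}\|^2_{\HS}
=\|1_UW\|^2_{\HS}.\qedhere
$$
\end{proof}

Fix $x\in M$, and let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of
$ic(\widetilde E)$ with respect to $\omega$ at $x$. Choose holomorphic
coordinates $z$ centered at $x$ and a holomorphic frame $\sigma$ of
$\widetilde E$ such that
$$
\omega(x)=i\sum dz_j\wedge d\bar z_j,\qquad
|\sigma|^2=e^{-\phi},\qquad \phi=\sum\alpha_j|z_j|^2+O(|z|^3).
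$$
Choose also smooth orthonormal frames $\theta_j=d\bar z_j+O(|z|)$ of the
$(0,1)$-forms and $f_1,\dots,f_r$ of $\widetilde F$. The forms
$$
v_{J,l}=\theta_J\otimes(\sigma/|\sigma|)^k\otimes f_l,\qquad
J\subset\{1,\dots,n\},\quad 1\le l\le r,
$$
are then an orthonormal frame, and $dV=(1+O(|z|))\,dV_0$ with
$dV_0=\prod i\,dz_j\wedge d\bar z_j$.

These choices can be made on a ball of radius independent of $x$, with the
derivatives of all the data bounded independently of $x$. Indeed, start
from a finite trivializing atlas of $X$, make an affine change of
coordinates, multiply the frame of $E$ by the exponential of a holomorphic
polynomial of degree at most $2$, and apply the Gram--Schmidt process. No
continuity in $x$ is needed. With $a^\pm=\max(\pm a,0)$, put
$$
m_J(x)=(2\pi)^{-n}\prod_{j\in J}\alpha_j^-\prod_{j\notin J}\alpha_j^+ .
$$

\begin{lemma}\label{gauss}
For each $v=v_{J,l}$ there are smooth $(0,|J|)$-forms $s_t$, $0<t\le1$,
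depending smoothly on $t$ and supported in a fixed compact set, such that:
\begin{itemize}
\item[a)] $\langle u,s_t\rangle\to(u,v)(x)$ as $t\to0$, for every
continuous form $u$;
\item[b)] $\|s_t\|_1\le C$ and
$\|(\partial_t+\Delta)s_t\|_1\le C(t^{-1/2}+k^2t^{3/2})$;
\item[c)] if $t\ge1/k$, then $\|s_t\|_\infty\le Ck^n$ and
$\|s_t\|^2=k^n\bigl(m_J(x)+O(t^{1/2}+(kt)^{-1})\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The operator.} In formulas for operators, $O(|z|^p)$ stands for a
smooth matrix function independent of $k$, vanishing to order $p$ at $0$,
with derivatives bounded independently of $x$. The symbols $\partial$ and
$\partial^2$ stand for coordinate derivatives of order one and two. Let
$\varepsilon_j$ be the constant matrix of $\theta_j\wedge\cdot$ in our
frame, and set
$$
Z_j=\partial_{\bar z_j}+\tfrac k2\alpha_jz_j,\qquad
Z_j^*=-\partial_{z_j}+\tfrac k2\alpha_j\bar z_j,\qquad
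D_0=\sum_j(\varepsilon_jZ_j+\varepsilon_j^*Z_j^*).
$$
Since $\bar\partial(\sigma/|\sigma|)^k=
\frac k2\bar\partial\phi\otimes(\sigma/|\sigma|)^k$, we have
$\bar\partial=\sum\varepsilon_jZ_j+O(|z|)\partial+O(1)+kO(|z|^2)$. Adding
the formal adjoint gives $D=D_0+O(|z|)\partial+O(1)+kO(|z|^2)$. As
$D_0=O(1)\partial+kO(|z|)$, squaring gives
\begin{equation}\label{error}
\Delta-D_0^2=O(|z|)\partial^2+\bigl(O(1)+kO(|z|^2)\bigr)\partial
+O(1)+kO(|z|)+k^2O(|z|^3).
\end{equation}
For $i\ne j$ the operators $Z_i,Z_i^*$ commute with $Z_j,Z_j^*$, while
$\varepsilon_i,\varepsilon_i^*$ anticommute with
$\varepsilon_j,\varepsilon_j^*$. Hence
$D_0^2=\sum_j(\varepsilon_j^*\varepsilon_jZ_j^*Z_j+
\varepsilon_j\varepsilon_j^*Z_jZ_j^*)$. Put $\mu_j=k\alpha_j$ for
$j\notin J$ and $\mu_j=-k\alpha_j$ for $j\in J$. If a function $g$ depends
only on $|z_1|,\dots,|z_n|$, then
$z_j\partial_{z_j}g=\bar z_j\partial_{\bar z_j}g$, and so
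\begin{equation}\label{model}
D_0^2(gv)=\sum_j\Bigl(-\partial_{z_j}\partial_{\bar z_j}g
+\frac{\mu_j^2}4|z_j|^2g-\frac{\mu_j}2g\Bigr)v .
\end{equation}

\emph{The Gaussian.} Define
$$
c_j=\frac{\mu_j}2\coth\frac{\mu_jt}2,\qquad a_j=c_j+\frac{\mu_j}2,\qquad
g_t(z)=\prod_j\frac{a_j}{2\pi}\,e^{-c_j|z_j|^2},
$$
with $c_j=1/t$ if $\mu_j=0$. Then
$a_j'=c_j'=\mu_j^2/4-c_j^2=-a_j(c_j-\mu_j/2)$. Therefore
$$
\partial_tg_t=-\sum_j\Bigl(c_j-\frac{\mu_j}2+
\Bigl(\frac{\mu_j^2}4-c_j^2\Bigr)|z_j|^2\Bigr)g_t ,
$$
which by \eqref{model} means that $(\partial_t+D_0^2)(g_tv)=0$. From
$\max(1,y)\le y\coth y\le1+y$ for $y>0$ we get
\begin{equation}\label{cj}
\max\Bigl(\frac1t,\frac{|\mu_j|}2\Bigr)\le c_j\le\frac1t+\frac{|\mu_j|}2,
\qquad 0<a_j\le2c_j .
\end{equation}
The substitution $w_j=\sqrt{c_j}\,z_j$, for which $|z|\le t^{1/2}|w|$, now
shows that
\begin{equation}\label{moments}
\int_{\mathbb C^n}g_t\,dV_0=\prod_j\frac{a_j}{c_j},\qquad
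\int_{\mathbb C^n}|z|^pg_t\,dV_0\le Ct^{p/2}\quad(0\le p\le3).
\end{equation}
We take $s_t=\chi g_tv$, where $\chi(z)$ is a fixed real cut-off function,
supported in the coordinate ball and equal to $1$ near $0$.

\emph{The estimates.} Since $a_j/c_j\to1$ as $t\to0$, \eqref{moments} gives
a) and the first part of b). Next,
$$
(\partial_t+\Delta)s_t=\chi(\Delta-D_0^2)(g_tv)+[\Delta,\chi](g_tv),
$$
and $[\Delta,\chi]=D[D,\chi]+[D,\chi]D=O(1)\partial+O(1)+kO(|z|)$ is also
of the form \eqref{error}. Put $\kappa=t^{-1}+k$. By \eqref{cj} we have
$|\partial g_t|\le C\kappa|z|g_t$ and
$|\partial^2g_t|\le C(\kappa+\kappa^2|z|^2)g_t$. Consequently
$$
|(\partial_t+\Delta)s_t|\le C(1+\kappa|z|+\kappa^2|z|^3)\,g_t .
$$
By \eqref{moments} the integral of the right hand side is at most
$C(1+\kappa t^{1/2}+\kappa^2t^{3/2})$. This is at most
$C\kappa^2t^{3/2}$, because $t\le1\le\kappa t$, and b) follows.

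If $t\ge1/k$, then $a_j\le Ck$, so $g_t\le Ck^n$. As
$|\chi^2dV/dV_0-1|\le C|z|$ on $\mathbb C^n$, \eqref{moments} gives
$$
\|s_t\|^2=\int_{\mathbb C^n}g_t^2\,dV_0+O(k^nt^{1/2})
=(2\pi)^{-n}\prod_j\frac{a_j^2}{2c_j}+O(k^nt^{1/2}).
$$
Finally $a_j^2/(2c_j)=\mu_j^++(c_j-|\mu_j|/2)^2/(2c_j)=\mu_j^++O(1/t)$ by
\eqref{cj}, and $(2\pi)^{-n}\prod\mu_j^+=k^nm_J(x)$. This proves c).
\end{proof}

We now fix an energy and a time,
$$
\Lambda=k^{11/14},\qquad T=k^{-6/7},
$$
and take $k$ so large that $2T\le1$. Let $P$ be the spectral projection of
$\Delta$ for the interval $[0,\Lambda]$. It preserves the degree and
commutes with $\Gamma$. Its range in degree $q$ is a $\Gamma$--module
$L^q$, which consists of smooth forms by (B).

\begin{proposition}\label{density}
If $(\varphi_m)$ is an orthonormal basis of $L^q$, then, uniformly in
$x\in M$,
$$
\sum_m|\varphi_m(x)|^2=rk^n\sum_{|J|=q}m_J(x)+O(k^{n-1/14}).
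$$
\end{proposition}

\begin{proof}
Let $\beta=\beta_k$ be the least constant such that
$\|u\|_\infty\le\beta\|u\|$ for all $u\in L^q$. It is finite by (B), since
$L^q$ is $\Gamma$--invariant and the translates of a compact set cover $M$.
If $u\in L^q$, then $\Delta u\in L^q$ too, so
$\|\Delta u\|_\infty\le\beta\Lambda\|u\|$.

Fix $x$ and $v=v_{J,l}$ with $|J|=q$, and let $s_t$ be as in
Lemma~\ref{gauss}. For $u\in L^q$ we have
$$
\frac d{dt}\langle u,s_t\rangle
=\langle u,(\partial_t+\Delta)s_t\rangle-\langle\Delta u,s_t\rangle .
$$
Integrate from $0$ to any $t\in[T,2T]$ and use a) and b):
\begin{equation}\label{key}
\begin{split}
|(u,v)(x)-\langle u,s_t\rangle|
&\le C\beta\|u\|\,(T^{1/2}+k^2T^{5/2}+\Lambda T)\\
&\le Ck^{-1/14}\beta\|u\| .
\end{split}
\end{equation}
Moreover c) gives
\begin{equation}\label{norm}
\|s_t\|^2=k^nm_J(x)+O(k^{n-1/7}),\qquad T\le t\le2T .
\end{equation}
In particular $\|s_t\|\le Ck^{n/2}$. Summing \eqref{key} over $v$ and
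taking the supremum over $x$ and $u$, we find
$\beta\le Ck^{n/2}+Ck^{-1/14}\beta$. As $\beta$ is finite, it follows that
$\beta\le Ck^{n/2}$ for large $k$.

Thus, by \eqref{key}, the linear forms $u\mapsto(u,v)(x)$ and
$u\mapsto\langle u,s_t\rangle$ on $L^q$ differ in norm by
$O(k^{n/2-1/14})$. The second has norm $\|Ps_t\|\le Ck^{n/2}$. Comparing
their squared norms, we obtain
\begin{equation}\label{square}
\sum_m|(\varphi_m,v)(x)|^2=\|Ps_t\|^2+O(k^{n-1/14}),\qquad T\le t\le2T .
\end{equation}

It remains to remove $P$. By \eqref{norm} and the mean value theorem, there
is a $t\in[T,2T]$ at which
$\bigl|\frac d{dt}\|s_t\|^2\bigr|\le Ck^{n-1/7}/T=Ck^{n+5/7}$. At this time
b) and c) give
$\|(\partial_t+\Delta)s_t\|_1\|s_t\|_\infty\le Ck^{n+5/7}$, so that
$$
\langle\Delta s_t,s_t\rangle
=\operatorname{Re}\langle(\partial_t+\Delta)s_t,s_t\rangle
-\frac12\frac d{dt}\|s_t\|^2\le Ck^{n+5/7}.
$$
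By the spectral theorem,
$$
0\le\|s_t\|^2-\|Ps_t\|^2\le\Lambda^{-1}\langle\Delta s_t,s_t\rangle
\le Ck^{n-1/14}.
$$
Together with \eqref{norm}, this shows that the left hand side of
\eqref{square} equals $k^nm_J(x)+O(k^{n-1/14})$. Now sum over $J$ and $l$.
\end{proof}

\section{The Morse Inequalities}

The number $m_J(x)$ vanishes unless $\alpha_j<0$ for $j\in J$ and
$\alpha_j>0$ for $j\notin J$. Hence $\sum_{|J|=q}m_J\,dV$ is the lift of
$\frac{(-1)^q}{n!}\bigl(\frac i{2\pi}c(E)\bigr)^n$ over $X(q)$, and is zero
elsewhere. Integrating Proposition~\ref{density} over $U$, we get
\begin{equation}\label{count}
\ell^q:=\dimG L^q=r\frac{k^n}{n!}\int_{X(q)}(-1)^q
\Bigl(\frac i{2\pi}c(E)\Bigr)^n+O(k^{n-1/14}).
\end{equation}

By (A), $\bigoplus_qL^q$ is the spectral subspace of $D$ for
$[-\sqrt\Lambda,\sqrt\Lambda]$, so $D$ acts on it as a bounded self-adjoint
operator. Separating degrees, we see that $\bar\partial:L^q\to L^{q+1}$ and
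$\delta:L^{q+1}\to L^q$ are bounded and adjoint to each other. Let $R^q$ be
the closure of $\bar\partial L^{q-1}$, with $R^0=R^{n+1}=0$, and let $Q^q$
be the orthogonal complement of $\ker\bar\partial$ in $L^q$. Since
$\bar\partial^2=0$, and the harmonic forms are the elements of $L^q$ killed
by $\bar\partial$ and $\delta$, there is an orthogonal decomposition into
$\Gamma$--modules
$$
L^q=\cH^q_{(2)}(M,\widetilde E^k\otimes\widetilde F)\oplus R^q\oplus Q^q .
$$
Lemma~\ref{iso} applies to $\bar\partial:Q^q\to R^{q+1}$. With
$\rho^q=\dimG R^q$ it gives
$$
\ell^q=h^q+\rho^q+\rho^{q+1},
$$
all terms being finite by \eqref{count}. Therefore
\begin{equation}\label{alg}
h^q\le\ell^q,\qquad
\sum_{j=0}^q(-1)^{q-j}h^j=\sum_{j=0}^q(-1)^{q-j}\ell^j-\rho^{q+1}.
\end{equation}
Insert \eqref{count} into \eqref{alg}. The first relation is i). The second
gives ii), because $\rho^{q+1}\ge0$. For $q=n$ it gives iii), because
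$\rho^{n+1}=0$ and $c(E)^n$ vanishes outside $X(\le n)$. This completes the
proof of Theorem~\ref{main}.\qed

\end{document}
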